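\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\title{Spectral triples and linear repetitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We construct a spectral triple for the non commutative algebra of a tiling of $\R^d$ with finite local complexity. We prove that the tiling is linearly repetitive if and only if this triple has the volume growth of a $d$-dimensional torus. The geometric input is that positivity of quasi-weights implies linear repetitivity in every dimension. Hence linear repetitivity is also equivalent to the uniform subadditive ergodic theorem. Bounds on patch frequencies do not suffice: for $d\ge2$ we construct a strictly ergodic aperiodic tiling whose $r$-patches all have frequency of order $r^{-d}$ and which is not linearly repetitive. We also determine when the spectral distance is Lipschitz equivalent to the tiling metric. Finally, we prove a conjecture of Julien and Putnam for linearly repetitive subshifts and for almost every Sturmian subshift.
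\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

A spectral triple gives an algebra a distance between states, a dimension and a heat flow \cite{Co94}. Kellendonk and Savinien \cite{KS} asked what this geometry reveals about the order of an aperiodic tiling. Their benchmark was \emph{linear repetitivity} \cite{LP03}: every patch of radius $r$ occurs within distance $Cr$ of every point. Building on work of Pearson and Bellissard \cite{PB09}, they constructed spectral triples on the discrete tiling space $\Xi$. They proposed the Lipschitz equivalence of two spectral metrics as a criterion for high order, and proved that for Sturmian subshifts it amounts to linear repetitivity. In higher dimension they showed that the criterion holds when the patch frequencies are equidistributed and the complexity is doubling.

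Later variants of the criterion detect repulsiveness, which limits the overlaps of a patch with itself \cite{KLS13,Sa15}, or refinements of it for Sturmian subshifts \cite{GKMSS}. For aperiodic tilings repulsiveness is much weaker than linear repetitivity. We know of no earlier characterization of linear repetitivity by spectral triples that covers general tilings, even in dimension one. This article gives one in every dimension.

The triples just mentioned are defined on the commutative algebra $C(\Xi)$. We use instead the tiling algebra of \cite{Ke95}, which is generated by the local operators on the tiling and plays the role of a Brillouin zone. For a subshift it is the crossed product $C(\Xi)\rtimes\Z^d$. The usual triples on crossed products require an equicontinuous action \cite{BMR,HSWZ}, which excludes infinite subshifts. Latr\'emoli\`ere \cite{La26} removes this restriction by twisting the commutator, and Austad \cite{Au26} obtains quantum metrics on groupoid algebras from length functions. Julien and Putnam \cite{JP16} found an untwisted triple for one-dimensional subshifts, but left its metric properties on the crossed product as a conjecture.

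The simplest example explains what we look for. For the crystal $\Z^d$ the local operators are the trigonometric polynomials on the $d$-torus, and the trace $\tau$ is the integral. A ball of radius $\epsilon$ in the torus has volume at least $c\,\epsilon^d$. A function of norm $1$ and Lipschitz constant $\lambda$ is large on a ball of radius about $1/(1+\lambda)$. So the volume bound can be written without reference to points:
\begin{equation}\tag{V}\label{eq-V}
\|a\|^{d+2}\le C\,\tau(a^*a)\,\big(\|a\|+\|[D,a]\|\big)^d .
\end{equation}
This inequality makes sense for any spectral triple with a trace. We show that it singles out the linearly repetitive tilings.

\subsection*{Summary of results}
Let $T$ be a tiling of $\R^d$ with finite local complexity, and let $\mu$ be an invariant probability measure of full support on $\Xi$. We assume neither repetitivity, nor ergodicity, nor aperiodicity. Let $\Aa_n$ be the space of local operators whose range and whose dependence on the tiling are bounded by $n$. In Section~\ref{sec-triple} we construct from $(T,\mu)$ a spectral triple $(\Aa,\Hh,D)$ on $\Aa=\bigcup_n\Aa_n$. Its zeta-function has abscissa of convergence $d+\overline\beta$, where $\overline\beta$ is the upper complexity exponent. Our main result is the following.

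\medskip
\noindent{\bf Theorem \ref{thm-main}} (abridged)
{\it The following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is linearly repetitive;
\item $\|e^{-tD^2}a\|^2\le C\,t^{-d/2}\,\tau(a^*a)$ for all $a\in\Aa$ and $0<t\le1$;
\item \eqref{eq-V} holds for all $a\in\Aa$.
\end{enumerate}}
\medskip

No tiling satisfies these inequalities with an exponent smaller than $d$. The construction of $D$ matters little: (i) follows from \eqref{eq-V} for any triple such that $\|[D,a]\|\le Cn\|a\|$ on $\Aa_n$.

The proof rests on a result about tilings alone. Besbes, Boshernitzan and Lenz \cite{BBL} showed that the uniform subadditive ergodic theorem is equivalent to \emph{positivity of quasi-weights}. This property says that disjoint copies of any patch fill a definite fraction of space. They characterized linear repetitivity by a lower bound on frequencies together with a condition on the shape of return patterns. Quasi-weights alone were known to suffice in dimension one, by an argument of Boshernitzan (see \cite{BBL}), and for cut and project sets with cubical windows \cite{HKW}. They always suffice.

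\medskip
\noindent{\bf Corollary \ref{cor-SET}}
{\it For a Delone set of finite local complexity in $\R^d$, linear repetitivity, positivity of quasi-weights and the uniform subadditive ergodic theorem are equivalent.}
\medskip

Quasi-weights count disjoint copies, whereas frequencies count all copies. An aperiodic linearly repetitive tiling has all frequencies of order $r^{-d}$. Kellendonk and Savinien, citing a communication of Lenz, expected the converse to fail, but gave no example.

\medskip
\noindent{\bf Theorem \ref{thm-ex}} (abridged)
{\it For every $d\ge2$ there is a strictly ergodic aperiodic $\Z^d$-subshift which is not linearly repetitive, although $cr^{-d}\le\mu(p)\le Cr^{-d}$ for all $r$-patches $p$, $r\ge1$.}
\medskip

This example satisfies the criterion of \cite{KS}. It also satisfies (ii) and (iii) for all $a$ in the commutative subalgebra. So the non commutative algebra is needed in the main theorem.

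We obtain two results on the spectral distance. For our triple, it is Lipschitz equivalent to the usual metric on $\Xi$ if and only if $\mu$ is doubling. In that case it induces the weak-$*$ topology on the whole state space (Theorem~\ref{thm-metric}). For the triple of \cite{JP16}, we prove that it induces the weak-$*$ topology on the states of the crossed product for all aperiodic linearly repetitive subshifts and for almost all Sturmian slopes (Corollary~\ref{cor-JP}).

Some of our tools are borrowed. Dirac operators built from filtrations go back to Voiculescu \cite{Vo90}, Ozawa and Rieffel \cite{OR05}, and Christensen and Ivan \cite{CI06}. Estimating off-diagonal blocks by the commutator is a technique from \cite{OR05,CR17}. Smoothing by the dual action is standard \cite{BMR,HSWZ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notions from aperiodic order}

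The letters $c,C$ denote positive constants. They may depend on the tiling and the measure, but not on a scale, a patch or an operator. We write $x\asymp y$ for $cy\le x\le Cy$.

\subsection{Tilings and patches}
We identify a tiling with its set $T\subset\R^d$ of punctures, coloured by finitely many tile types. This covers $\Z^d$-subshifts. The set $T$ is uniformly discrete and, after rescaling, meets every open ball of radius $1$. We write $B(v,r)$ for open balls and $B_r=B(0,r)$. A ball of radius $r\ge1$ contains $\asymp r^d$ points of $T$. Any two points of $T$ are joined by a chain of points of $T$ with steps shorter than $3$.

The \emph{$r$-patch at} $v\in T$ is the coloured set $p=(T-v)\cap B_r$, and we say that $p$ \emph{occurs at} $v$. We assume finite local complexity: the number $P(r)$ of $r$-patches is finite for every $r$. The discrete tiling space $\Xi$ is the closure of $\{T-v:v\in T\}$ for the metric
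\[
\rho(\xi,\eta)=1/n,\qquad n=\min\{m\in\N:\xi_m\ne\eta_m\}.
\]
Here $\xi_m$ is the $m$-patch of $\xi$ at $0$, and $\xi_0$ is empty. The cylinder $[p]$ is the set of $\xi$ in which $p$ occurs at $0$.

A probability measure $\mu$ on $\Xi$ is \emph{invariant} if
\[
\int\sum_{v\in\xi}F(\xi,v)\,d\mu(\xi)=\int\sum_{v\in\xi}F(\xi-v,-v)\,d\mu(\xi)
\]
for all Borel $F\ge0$. Such measures exist, and we fix one. We call $\mu(p)=\mu([p])$ the frequency of $p$. For $h\ge0$ and $r\ge1$, invariance gives
\begin{equation}\label{eq-transport}
\int\sum_{v\in\xi\cap B_r}h(\xi-v)\,d\mu(\xi)\asymp r^d\int h\,d\mu .
\end{equation}

Let $R(n)\in[0,\infty]$ be the supremum, over all $n$-patches $p$ and all $v\in T$, of the distance from $v$ to the nearest occurrence of $p$. The same bound then holds in every $\xi\in\Xi$. The tiling is \emph{linearly repetitive} if $R(n)\le Cn$ for all integers $n\ge1$.

\subsection{Weights and repetitivity}
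Let $U(p,s)$ be the set of $\xi\in\Xi$ in which $p$ occurs at some point of $B_s$.

\begin{defn}
The \emph{weight} of an $n$-patch $p$ is $\mu(U(p,n))$. We denote by $W(n)$ the least weight of an $n$-patch.
\end{defn}

\begin{lemma}\label{lem-cover}
If $1\le s\le r$, then $\mu(U(p,r))\le C(r/s)^d\mu(U(p,s))$.
\end{lemma}
\noindent{\em Proof:}
Suppose that $p$ occurs in $\xi$ at $l\in B_r$. The points $v\in\xi\cap B(l,s)$ lie in $B_{2r}$, they satisfy $\xi-v\in U(p,s)$, and there are at least $cs^d$ of them. Apply \eqref{eq-transport} with radius $2r$ to the indicator function of $U(p,s)$.
\qed\medskip

The next proof follows Boshernitzan in producing many disjoint events from one long gap. We use level sets of a distance function in place of return words. The shape of the gap is then irrelevant.

\begin{thm}\label{thm-weights}
There is a constant $C$ such that, for all $n\ge1$,
\[
\sum_{j\ge0\,:\ 4\cdot8^jn<R(n)}W(8^{j+1}n)\le C .
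\]
Moreover, $T$ is linearly repetitive if and only if $\inf_nW(n)>0$.
\end{thm}
\noindent{\em Proof:}
Put $s_j=4\cdot8^jn$ and suppose that $s_J<R(n)$. Choose an $n$-patch $p$ and a point of $T$ at distance more than $s_J$ from all occurrences of $p$. For $\xi\in\Xi$ let $\delta(\xi)$ be the distance from $0$ to the nearest occurrence of $p$ in $\xi$.

Join an occurrence of $p$ to the chosen point by a chain with steps shorter than $3$. The function $v\mapsto\delta(T-v)$ is $1$-Lipschitz. So for each $j\le J$ there is $v_j\in T$ with $s_j\le\delta(T-v_j)<s_j+3$. Let $q_j$ be the $2s_j$-patch at $v_j$. Since $s_j+3+n\le2s_j$, the function $\delta$ is constant on $[q_j]$. Therefore
\[
U(q_j,s_j/2)\subset\{\xi:\ s_j/2<\delta(\xi)<4s_j\}.
\]
These sets are pairwise disjoint, because $4s_j=s_{j+1}/2$. By Lemma~\ref{lem-cover} the $j$-th one has measure at least $cW(2s_j)$. This proves the inequality.

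If $\inf W>0$, the number of terms in the sum is bounded independently of $n$, so $R(n)\le Cn$. Conversely, if $R(n)\le Cn$, then $U(p,(C+1)n)=\Xi$ for every $n$-patch $p$. Lemma~\ref{lem-cover} then gives $W(n)\ge c$.
\qed\medskip

Following \cite{BBL}, $T$ has \emph{positive quasi-weights} if there is $c>0$ with the following property. For each patch of radius at least $1$, every sufficiently large cube contains disjoint copies of the patch whose balls fill a fraction at least $c$ of the cube. We say that $T$ satisfies the \emph{uniform subadditive ergodic theorem} if $F(Q)/\mathrm{vol}(Q)$ has a limit as the side of the cube $Q$ tends to infinity. Here $F$ is any subadditive real function on boxes which depends only on the box and the pattern of $T$ inside it, up to translation. By \cite{BBL}, these two properties are equivalent for Delone sets of finite local complexity.

\begin{cor}\label{cor-SET}
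For a Delone set of finite local complexity in $\R^d$, linear repetitivity, positivity of quasi-weights and the uniform subadditive ergodic theorem are equivalent.
\end{cor}
\noindent{\em Proof:}
Linear repetitivity clearly implies positivity of quasi-weights. Conversely, assume the latter, and let $p$ be an $n$-patch. In every large ball of every $\xi\in\Xi$, a proportion at least $c$ of the points $v$ satisfy $\xi-v\in U(p,n)$, with $c$ independent of $p$. By \eqref{eq-transport} we get $\inf W>0$, and Theorem~\ref{thm-weights} applies.
\qed

\subsection{Doubling measures}
From now on $\mu$ has full support. This is automatic if $T$ is repetitive. We call $\mu$ \emph{doubling} if $\mu(\xi_{2n})\ge c\,\mu(\xi_n)$ for all $\xi\in\Xi$ and $n\ge1$. The first step of the next proof is the usual repulsion argument, see \cite{Le04}.

\begin{lemma}\label{lem-doubling}
If $T$ is linearly repetitive, then $\mu$ is doubling.
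\end{lemma}
\noindent{\em Proof:}
Let $R(m)\le Km$ with $K\ge1$. It suffices to treat $n>2K$. Suppose that an $n$-patch $p$ occurs in $\xi$ at $v$ and at $v+t$, with $|t|\le n/2K$. Put $m=\lfloor|t|\rfloor+1$, so that $Km<n$. Every $m$-patch occurs at some $u\in B(v,n)$, and then $u+t$ is a point of $\xi$ with the colour of $u$. Hence every $m$-patch contains $t$, coloured like its centre. By symmetry the same holds for $-t$. So $t$ is a period of every element of $\Xi$.

Let $g\ge1$ be the number of such periods of length at most $n/2K$. Cover $B_n$ by a bounded number of sets of diameter at most $n/2K$. We see that $p$ occurs at most $Cg$ times in $\xi\cap B_n$. On the other hand, any $2n$-patch $q$ occurs at least $g$ times in $\xi\cap B_{(2K+1)n}$. By \eqref{eq-transport}, $n^d\mu(p)\le Cg$ and $n^d\mu(q)\ge cg$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A spectral triple for the tiling algebra}\label{sec-triple}

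\subsection{Local operators}
We consider families $a=(a_\xi)_{\xi\in\Xi}$ of operators on $\ell^2(\xi)$ which are covariant: $a_{\xi-u}(v-u,w-u)=a_\xi(v,w)$ for $u\in\xi$. We say that $a$ has \emph{range less than $n$} if $a_\xi(v,w)=0$ whenever $|v-w|\ge n$.

For $n\ge1$, let $\Aa_n$ be the space of those $a$ of range less than $n$ for which $a_\xi(v,w)$ depends only on $w-v$ and on the $n$-patch of $\xi$ at $v$. Put $\Aa_0=\C1$. Then
\begin{equation}\label{eq-filtration}
\Aa_m\Aa_n\subset\Aa_{m+n},\qquad\Aa_n^*\subset\Aa_{2n}.
\end{equation}
So $\Aa=\bigcup_n\Aa_n$ is a $*$-algebra. Its completion $A$ for the norm $\|a\|=\sup_\xi\|a_\xi\|$ is the tiling algebra. The diagonal elements of $\Aa$ are the locally constant functions on $\Xi$. Each $\xi\in\Xi$ defines a state $a\mapsto a_\xi(0,0)$, and $\mu$ defines the trace
\[
\tau(a)=\int a_\xi(0,0)\,d\mu(\xi).
\]

Let $\Hh_0$ be the completion of $\Aa$ for $\|b\|_2=\tau(b^*b)^{1/2}$. The algebra acts on it by left multiplication. We use two descriptions of $\Hh_0$.

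Taking \emph{columns}, $b\mapsto(b_\xi\delta_0)_\xi$, identifies $\Hh_0$ with $\int^\oplus\ell^2(\xi)\,d\mu(\xi)$. Here $a$ acts by $a_\xi$. Since $\mu$ has full support, the representation is isometric.

Taking \emph{rows}, $b^w(\xi)=b_\xi(0,w)$, identifies $\Hh_0$ with $\bigoplus_wL^2(\{\xi:w\in\xi\},\mu)$. Let $P_n$ be the orthogonal projection onto $\Aa_n$, and let $Q_n$ be the conditional expectation given $\xi_n$. Then $P_0b=\tau(b)1$, and for $n\ge1$
\begin{equation}\label{eq-rows}
(P_nb)^w=Q_nb^w\ \text{ if }|w|<n,\qquad(P_nb)^w=0\ \text{ otherwise.}
\end{equation}

\subsection{The Dirac operator and its zeta-function}
Define on $\Hh_0$ the commuting self-adjoint operators
\[
N=\sum_{n\ge1}n\,(P_n-P_{n-1})=\sum_{n\ge0}(1-P_n),\qquad(X_jb)^w=w_j\,b^w\quad(1\le j\le d).
\]
For $a\in\Aa$, the commutator $[X_j,a]$ is the local operator $\partial_ja$ with entries $(w_j-v_j)a_\xi(v,w)$. Choose anticommuting self-adjoint unitaries $\gamma_0,\dots,\gamma_d$ on a finite-dimensional space $S$, and set
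\[
\Hh=S\otimes\Hh_0,\qquad D=\gamma_0\otimes N+\sum_{j=1}^d\gamma_j\otimes X_j,\qquad L(a)=\|[D,a]\|.
\]
We regard $D^2=N^2+\sum_jX_j^2$ as an operator on $\Hh_0$. It preserves each $\Aa_n$, and $N^2\le D^2\le2N^2$. Its kernel is $\C1$, so $\tau$ is the ground state of the triple. Taking anticommutators with the $\gamma_j$ gives
\[
\max\big(\|[N,a]\|,\max_j\|\partial_ja\|\big)\le L(a)\le\|[N,a]\|+\sum_j\|\partial_ja\|.
\]

\begin{prop}\label{prop-triple}
$(\Aa,\Hh,D)$ is a spectral triple, and
\begin{equation}\label{eq-Bernstein}
L(a)\le(d+2)\,n\,\|a\|\qquad(a\in\Aa_n).
\end{equation}
The series $\sum\lambda^{-s}$ over the non-zero eigenvalues of $|D|$ has abscissa of convergence $d+\overline\beta$, where $\overline\beta=\limsup_n\log P(n)/\log n$.
\end{prop}
\noindent{\em Proof:}
Let $a\in\Aa_n$. By \eqref{eq-filtration}, $t\mapsto e^{itN}ae^{-itN}$ is a trigonometric polynomial of degree at most $2n$. Likewise $t\mapsto e^{itX_j}ae^{-itX_j}$ is a finite exponential sum with frequencies in $[-n,n]$. Bernstein's inequality, applied to matrix coefficients, gives $\|[N,a]\|\le2n\|a\|$ and $\|\partial_ja\|\le n\|a\|$.

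An element of $\Aa_n$ is a function of an $n$-patch and of a point in that patch. Hence $N$ has $\dim\Aa_n\asymp n^dP(n)$ eigenvalues in $[0,n]$. This gives the compact resolvent and the abscissa.
\qed

\subsection{Three estimates}

\begin{lemma}\label{lem-sep}
For $a\in\Aa$ and integers $s\ge r\ge0$,
\[
\|(1-P_s)aP_r\|\le L(a)/(s+1-r).
\]
\end{lemma}
\noindent{\em Proof:}
Put $Y=(1-P_s)aP_r$. Then $NY-YN=(1-P_s)[N,a]P_r$. Hence $(s+1)\|Y\|\le\|NY\|\le L(a)+r\|Y\|$.
\qed\medskip

Fix a Schwartz function $\kappa\ge0$ on $\R^d$ with integral $1$, whose Fourier transform is supported in $B_1$. Set
\[
S_na=\int\kappa(\theta)\,e^{i\theta\cdot X/n}\,a\,e^{-i\theta\cdot X/n}\,d\theta .
\]

\begin{lemma}\label{lem-smooth}
For $a\in\Aa$, the operator $S_na\in\Aa$ has range less than $n$ and the same diagonal as $a$. Moreover $\|S_na\|_2\le\|a\|_2$, $L(S_na)\le L(a)$, and
\[
\|a-S_na\|\le\frac Cn\max_j\|\partial_ja\|.
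\]
\end{lemma}
\noindent{\em Proof:}
The map $S_n$ multiplies $a_\xi(v,w)$ by $\int\kappa(\theta)e^{i\theta\cdot(w-v)/n}d\theta$. The unitaries $e^{i\theta\cdot X}$ commute with $D$. Finally, $\|e^{i\theta\cdot X}ae^{-i\theta\cdot X}-a\|\le\sum_j|\theta_j|\,\|\partial_ja\|$.
\qed\medskip

For a ball $B$, we write $1_B$ for the projection of $\ell^2(\xi)$ onto $\ell^2(\xi\cap B)$. Given $n\ge1$ and $l\in\xi$, let $\varphi_l$ be multiplication by the function
\[
v\mapsto 1_{B(l,n)}(v)\,/\,\#(\xi\cap B(v,n)).
\]
Then $\sum_{l\in\xi}\varphi_l=1$ and $0\le\varphi_l\le Cn^{-d}$.

\begin{lemma}\label{lem-glue}
Let $t_l=1_{B(l,2n)}\,t_l\,1_{B(l,n)}$ and $\|t_l\|\le\beta$ for all $l\in\xi$. Then $\|\sum_lt_l\varphi_l\|\le C\beta$. In particular, if $b\in\Aa$ has range less than $n$, then
\[
\|b\|\le C\max_\xi\|b_\xi1_{B_n}\|.
\]
\end{lemma}
\noindent{\em Proof:}
For $\phi,\psi\in\ell^2(\xi)$,
\[
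\Big|\Big\langle\phi,\sum_lt_l\varphi_l\psi\Big\rangle\Big|\le C\beta n^{-d}\sum_l\|1_{B(l,2n)}\phi\|\,\|1_{B(l,2n)}\psi\|.
\]
Each point lies in at most $Cn^d$ of these balls, so the Cauchy--Schwarz inequality gives the first claim. For the second, take $t_l=b_\xi1_{B(l,n)}$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The spectral distance and aperiodic order}

\subsection{Spectral distance}
The spectral distance between two states of $A$ is
\[
\rho_s(\phi,\psi)=\sup\{|\phi(a)-\psi(a)|:\ a\in\Aa,\ L(a)\le1\}.
\]
By Rieffel's criterion \cite{Ri98,OR05}, it induces the weak-$*$ topology if the set $\{a\in\Aa:L(a)\le1,\ \tau(a)=0\}$ is totally bounded in norm. Applying \eqref{eq-Bernstein} to indicator functions of cylinders shows that $\rho_s\ge\rho/(d+2)$ on $\Xi$.

\begin{lemma}\label{lem-trans}
Let $\mu$ be doubling, and let $a\in\Aa$ have range less than $n$. If $\xi_{5n}=\eta_{5n}$, then $\|(a_\xi-a_\eta)1_{B_n}\|\le CL(a)/n$.
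\end{lemma}
\noindent{\em Proof:}
Fix an $n$-patch $p_0$ and a unit vector $\psi\in\ell^2(p_0)$. On $[p_0]$ put $F(\xi)=a_\xi\psi$. This is a locally constant function with values in the finite-dimensional space $\ell^2((T-T)\cap B_{2n})$.

Let $r\ge n$ be an integer and $p$ an $r$-patch extending $p_0$. Let $b$ be the local operator with columns $b_\xi\delta_0=1_{[p]}(\xi)\psi$. It lies in $\Aa_{2r}$, it has range less than $n$, and $\|b\|_2^2=\mu(p)$. By Lemma~\ref{lem-sep},
\[
\|ab-P_{3r}(ab)\|_2\le\mu(p)^{1/2}L(a)/r .
\]
The column of $ab$ is $1_{[p]}F$. By \eqref{eq-rows}, $P_{3r}(ab)$ lies in $\Aa_{3r}$ and has range less than $2n$, so its column depends only on $\xi_{5r}$. Conditional expectation gives the best approximation in $L^2$, hence
\[
\int_{[p]}\|F-Q_{5r}F\|^2\,d\mu\le\mu(p)L(a)^2/r^2 .
\]
Let $q$ be a $10r$-patch extending $p$. Then $\mu(q)\ge c\mu(p)$ by doubling. Averaging over $[q]$ gives $\|Q_{10r}F-Q_{5r}F\|\le CL(a)/r$ on $[q]$, and so on all of $[p_0]$. Sum over $r=n,2n,4n,\dots$. We obtain $\|F-Q_{5n}F\|\le CL(a)/n$ on $[p_0]$, uniformly in $\psi$.
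\qed

\begin{thm}\label{thm-metric}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\mu$ is doubling;
\item $\dist(a,\Aa_n)\le CL(a)/(n+1)$ for all $a\in\Aa$ and $n\ge0$;
\item $\rho_s$ is Lipschitz equivalent to $\rho$ on $\Xi$.
\end{enumerate}
In this case $\rho_s$ induces the weak-$*$ topology on the state space of $A$.
\end{thm}
\noindent{\em Proof:}
(i)$\Rightarrow$(ii). Let $n\ge1$ and $b=S_na$. We use a choice function, as in \cite{PB09,KS}: for each $5n$-patch $p$ choose $\sigma(p)\in[p]$. For $l\in\xi$ put $\xi^l=\sigma((\xi-l)_{5n})+l$. This tiling agrees with $\xi$ on $B(l,5n)$, so $b_{\xi^l}1_{B(l,n)}$ may be viewed as an operator on $\ell^2(\xi)$. The formula
\[
b'_\xi=\sum_{l\in\xi}b_{\xi^l}1_{B(l,n)}\,\varphi_l
\]
defines an element $b'\in\Aa_{7n}$. Lemmas~\ref{lem-glue} and~\ref{lem-trans} give $\|b-b'\|\le CL(a)/n$. By Lemma~\ref{lem-smooth}, $\|a-b'\|\le CL(a)/n$. This proves (ii) for indices at least $7$.

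For the remaining indices take $n=1$ above. Lemma~\ref{lem-sep} gives $\|a-\tau(a)\|_2\le L(a)$, so $\|b'-\tau(a)\|_2\le CL(a)$. All norms on $\Aa_7$ are equivalent, hence $\|a-\tau(a)\|\le CL(a)$.

(ii)$\Rightarrow$(iii). If $\rho(\xi,\eta)=1/n$, the states $\xi$ and $\eta$ agree on $\Aa_{n-1}$. Hence $\rho_s(\xi,\eta)\le2C/n$.

(iii)$\Rightarrow$(i). Let $\rho_s\le K\rho$ on $\Xi$, with $K\ge2$, and put $\lambda=1-1/K$. Fix $\xi$ and $m\ge1$, and assume first that $[\xi_m]\ne[\xi_{m-1}]$. Let $f=1_{[\xi_m]}$ and $\pi_j=\mu(\xi_m)/\mu(\xi_j)$. The function $f$ commutes with the $X_j$, and with $P_j$ for $j\ge m$. For $j<m$, formula \eqref{eq-rows} gives $\|[P_j,f]\|\le\sqrt{\pi_j(1-\pi_j)}$. Also, $f$ separates $\xi$ from a point at distance $1/m$. Therefore
\[
\frac mK\le L(f)\le\sum_{j<m}\sqrt{\pi_j(1-\pi_j)} .
\]
The terms with $j>\lambda m$ contribute at most $m/2K$, and $\pi_j$ is non-decreasing in $j$. It follows that $\pi_{\lfloor\lambda m\rfloor}\ge1/4K^2$, that is,
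\[
\mu(\xi_m)\ge\mu(\xi_{\lfloor\lambda m\rfloor})/4K^2 .
\]
This extends to all $m$: replace $m$ by the least $m'$ with $[\xi_{m'}]=[\xi_m]$, the case $m'=0$ being trivial. A bounded number of iterations gives (i).

Finally, (ii) implies Rieffel's criterion, since the $\Aa_n$ are finite-dimensional.
\qed

\subsection{Linear repetitivity}
We now relate the weights to the algebra. Let $K(n)$ be the least constant such that $\|a\|^2\le K(n)\,\tau(a^*a)$ for all $a\in\Aa_n$.

\begin{lemma}\label{lem-trace}
Let $b\in\Aa$, and let $p$ be an $m$-patch with $m\ge n\ge1$. If $\|b_\eta1_{B_n}\|\ge\beta$ for all $\eta\in[p]$, then $\tau(b^*b)\ge c\,\beta^2m^{-d}\,W(m)$.
\end{lemma}
\noindent{\em Proof:}
Put $h(\xi)=\|b_\xi\delta_0\|^2$, so that $\int h\,d\mu=\tau(b^*b)$. The Hilbert--Schmidt norm dominates the operator norm. Thus $\sum_{v\in\eta\cap B_n}h(\eta-v)\ge\beta^2$ for $\eta\in[p]$. Hence $\sum_{v\in\xi\cap B_{2m}}h(\xi-v)\ge\beta^2$ for $\xi\in U(p,m)$. Integrate and use \eqref{eq-transport}.
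\qed

\begin{prop}\label{prop-K}
For all $n\ge1$, $\ K(n)\le Cn^d/W(3n)$ and $K(2n)\ge cn^d/W(n)$.
\end{prop}
\noindent{\em Proof:}
Let $a\in\Aa_n$ with $\|a\|=1$. By Lemma~\ref{lem-glue} there is $\xi$ with $\|a_\xi1_{B_n}\|\ge c$. The operator $a_\xi1_{B_n}$ depends only on $\xi_{3n}$, so Lemma~\ref{lem-trace} gives the first inequality.

For the second, let $p$ be an $n$-patch of weight $W(n)$. Define $a\in\Aa_{2n}$ by
\[
a_\xi(v,w)=\begin{cases}1&\text{if }\xi-v\in U(p,n)\text{ and }|v-w|<2n,\\0&\text{otherwise.}\end{cases}
\]
Summing over rows gives $\tau(a^*a)\le Cn^dW(n)$. If $\xi\in[p]$, all entries $a_\xi(v,w)$ with $v,w\in\xi\cap B_n$ equal $1$. Hence $\|a\|\ge cn^d$.
\qed

\begin{thm}\label{thm-main}
Let $T$ be a tiling of $\R^d$ with finite local complexity, and let $\mu$ be an invariant probability measure of full support on $\Xi$. The following are equivalent:
\begin{enumerate}[(1)]
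\item $T$ is linearly repetitive;
\item $\inf_nW(n)>0$;
\item $\|a\|^2\le Cn^d\,\tau(a^*a)$ for all $n\ge1$ and $a\in\Aa_n$;
\item $\|e^{-tD^2}a\|^2\le Ct^{-d/2}\,\tau(a^*a)$ for all $a\in\Aa$ and $0<t\le1$;
\item $\|a\|^{d+2}\le C\,\tau(a^*a)\,(\|a\|+\|[D,a]\|)^d$ for all $a\in\Aa$.
\end{enumerate}
In this case the spectral distance induces the weak-$*$ topology, and on $\Xi$ it is Lipschitz equivalent to $\rho$.
\end{thm}
\noindent{\em Proof:}
(1)$\Leftrightarrow$(2) is Theorem~\ref{thm-weights}, and (2)$\Leftrightarrow$(3) is Proposition~\ref{prop-K}. The last assertion follows from Lemma~\ref{lem-doubling} and Theorem~\ref{thm-metric}.

(3)$\Rightarrow$(4). Write $a=P_1a+\sum_{j\ge1}(P_{2^j}-P_{2^{j-1}})a$. The operator $e^{-tD^2}$ keeps the $j$-th term in $\Aa_{2^j}$, and multiplies its $2$-norm by at most $e^{-4^{j-1}t}$. Hence
\[
\|e^{-tD^2}a\|\le C\Big(1+\sum_{j\ge1}2^{jd/2}e^{-4^{j-1}t}\Big)\|a\|_2\le Ct^{-d/4}\|a\|_2 .
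\]

(4)$\Rightarrow$(3). Let $a\in\Aa_n$ and $t=n^{-2}$. Then $b=e^{tD^2}a$ lies in $\Aa_n$, and $\|b\|_2\le e^2\|a\|_2$. Apply (4) to $b$.

(5)$\Rightarrow$(3) follows at once from \eqref{eq-Bernstein}.

(1)$\Rightarrow$(5). The measure is doubling by Lemma~\ref{lem-doubling}. Let $\|a\|=1$. Put $n=\lceil C_1(1+L(a))\rceil$, where $C_1$ is a large constant, and let $b=S_na$. Then $\|b\|\ge1/2$ by Lemma~\ref{lem-smooth}. By Lemma~\ref{lem-glue} there is $\xi$ with $\|b_\xi1_{B_n}\|\ge2c_0$, where $c_0>0$ does not depend on $C_1$. If $C_1$ is large enough, Lemma~\ref{lem-trans} gives $\|b_\eta1_{B_n}\|\ge c_0$ for all $\eta\in[\xi_{5n}]$. Lemma~\ref{lem-trace} and (2) now yield
\[
\tau(a^*a)\ge\tau(b^*b)\ge cn^{-d}\ge c\,(1+L(a))^{-d}.
\]
This is (5).
\qed\medskip

Since $W\le1$, Proposition~\ref{prop-K} gives $K(2n)\ge cn^d$ for every tiling. The proofs of (4)$\Rightarrow$(3) and (5)$\Rightarrow$(3) work for any exponent. So $d$ cannot be replaced by a smaller number in (3), (4) or (5).

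The implication (5)$\Rightarrow$(3) used nothing about $D$ except \eqref{eq-Bernstein}. This gives a statement which does not refer to our construction.

\begin{cor}
$T$ is linearly repetitive if and only if $\Aa$ carries some spectral triple which satisfies \eqref{eq-V} and $\|[D,a]\|\le Cn\|a\|$ for all $a\in\Aa_n$, $n\ge1$.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equidistributed frequencies without linear repetitivity}

\begin{thm}\label{thm-ex}
For every $d\ge2$ there is a minimal, uniquely ergodic, aperiodic $\Z^d$-subshift such that $\mu(p)\asymp n^{-d}$ for all $n$-patches $p$, $n\ge1$, and $\limsup_nR(n)/n^2>0$.
\end{thm}

Such a subshift has $P(n)\asymp n^d$ and equidistributed frequencies. It therefore satisfies the Lipschitz criterion of \cite{KS} for the metric $\rho$. Its measure is doubling, so Theorem~\ref{thm-metric} applies too. Moreover, (3)--(5) of Theorem~\ref{thm-main} hold for all locally constant functions $a$ on $\Xi$. For (3) this is the bound $\mu(p)\ge cn^{-d}$, and (4) follows from it as before. For (5), a function of norm $1$ has modulus at least $1/2$ on a cylinder of radius $C(1+L(a))$, by Theorem~\ref{thm-metric}. On the full algebra all three inequalities fail.

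It suffices to treat $d=2$, and then to multiply by a Fibonacci subshift in each further direction. The planar example has rare wide horizontal bands with a short horizontal period. A patch inside such a band repeats many times along it, and this exactly compensates for the rarity of the band.

\subsection{Construction}
We write $i_0,i_1,\dots$ for the base $5$ digits of $i\in\N$, and $\nu(i)$ for the least $k$ with $i_k\ne1$. For $J\in\N\cup\{\infty\}$ put
\[
u_J(i)=\min(\nu(i),J)\bmod2 .
\]
For finite $J$, the sequence $u_J$ is $5^J$-periodic. If $J,J'\ge m$ and $i\not\equiv i'\bmod5^m$, then
\begin{equation}\label{eq-recog}
u_J(i+s)\ne u_{J'}(i'+s)\quad\text{for some }0\le s<5^{m+1}.
\end{equation}
Indeed, let $5^j$ be the largest power of $5$ dividing $i-i'$, so that $j<m$. Choose $s<5^{j+2}$ with $\nu(i+s)=j+1$. Then $\nu(i'+s)=j$.

A \emph{$k$-band} is a set of $5^k$ rows $y\in\N$ with a given value of $\lfloor y/5^k\rfloor$. A $(k+1)$-band has five children, indexed by the digit $y_k$. Each band receives a \emph{type} $\tR_a$ (rising) or $\tF_a$ (falling), with $a\ge0$. We call $a$ its \emph{depth}, and we identify $\tR_0=\tF_0=\tO$. Bands containing the row $0$ have type $\tO$. The children of a $(k+1)$-band have the following types:
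\[
\tF_a\mapsto\tF_{a-1}\tF_{a-1}\tF_{a-1}\tF_{a-1}\tF_{a-1}\quad(a\ge1),\qquad
\tR_a\mapsto\tF_b\,\tF_b\,\tR_{a+1}\,\tF_b\,\tF_b\quad(a\ge0).
\]
Here $b=\max(a-1,0)$, and the middle child $\tR_{a+1}$ is replaced by $\tF_b$ if $a+1>k/2$.

It follows that $k$-bands have depth at most $k/2$. Conversely, if $1\le a\le k/2$, every $(k+a)$-band of type $\tO$ contains a $k$-band of type $\tR_a$, reached through middle children. Note also that the children of digits $0$ and $1$ of a band of type $\tO$ have type $\tO$.

Let $J(y)$ be the largest $m\le\nu(y)$ such that the $m$-band containing $y$ has type $\tO$. Define a configuration on the quadrant $\N^2$ by
\[
x(i,y)=\big(u_\infty(y),\,u_{J(y)}(i)\big)\in\{0,1\}^2 .
\]
The \emph{marked row} of a $k$-band is the one with $y_0=\dots=y_{k-1}=1$. The depth falls by at most one per level, and falls along the digit $1$ until it is $0$. Hence:
\begin{itemize}
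\item in a $k$-band of depth $a\ge1$ all rows have $J\le k-a$, with equality on the marked row;
\item in a $k$-band of depth $0$ the marked row has $J\ge k$.
\end{itemize}

\begin{lemma}\label{lem-stat}
Fix $k$, and let $K$ be large enough. In every $K$-band, the proportion of $k$-bands of depth at least $a$ is at most $2\cdot5^{-a}$, for all $a\ge1$. In particular, at least half of the $k$-bands have type $\tO$.
\end{lemma}
\noindent{\em Proof:}
Descend from level $K$ to level $k$ with independent uniform digits. Until the type $\tO$ is met, the depth first rises, which requires the digit $2$ at each step, and then falls. The initial depth is at most $K/2$. So avoiding $\tO$ altogether requires the first $K/4-k/2$ digits to equal $2$. This has probability tending to $0$ as $K\to\infty$.

Otherwise, suppose that the final depth is at least $a$. After its last visit to $\tO$, the depth rises $g\ge a$ times and then falls $t\le g-a$ times. The pair $(g,t)$ prescribes $g$ specific digits. The total probability is therefore at most
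\[
\sum_{g\ge a}(g-a+1)\,5^{-g}=\tfrac{25}{16}\,5^{-a}.
\]
Only finitely many depths occur at level $k$, so the lemma follows.
\qed

\subsection{Frequencies}
A \emph{$k$-tile} is a square of side $5^k$ in $\N^2$ whose lower left corner lies in $5^k\N^2$.

\begin{lemma}\label{lem-upper}
A square pattern of side $5^{k+2}$ occurs with density at most $2\cdot5^{-2k}$ in every $K$-tile, if $K$ is large enough.
\end{lemma}
\noindent{\em Proof:}
Let the pattern occur with lower left corner $(i,y)$. By \eqref{eq-recog}, its first layer determines $y$ modulo $5^k$. So the pattern crosses a full $k$-band in a fixed relative position. Let $a$ be the depth of this band, and consider its marked row.

If $J<k$, this row is $5^J$-periodic. By \eqref{eq-recog}, it is not $5^m$-periodic inside the pattern for any $m<\min(J,k)$. So the pattern determines $\min(J,k)=k-a$. By \eqref{eq-recog} again, it determines $i$ modulo $5^{k-a}$. Lemma~\ref{lem-stat} bounds the density by $2\cdot5^{-a}\cdot5^{-k}\cdot5^{-(k-a)}$.
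\qed\medskip

For the lower bound we describe $x$ as a substitution. A $k$-band is \emph{flagged} if it is the child of digit $1$ of an unflagged band. A $k$-tile is \emph{starred} if it is the child of digits $(1,1)$ of an unstarred tile lying in a band of type $\tO$. Bands and tiles with any other digits are unflagged and unstarred, so these recursions are well founded.

At level $0$, flag and star are the two coordinates of $x(i,y)$. The \emph{label} of a band is its type and its flag. The label of a tile is that of its band, together with its star. The label of a $k$-tile determines the labels of its children, and hence the restriction of $x$ to it.

\begin{lemma}\label{lem-pairs}
Suppose that two labels occur on adjacent $k$-bands, and let $a$ be the smaller of their depths. Then they occur, adjacent and in the same order, inside every $(k+a+4)$-band of type $\tO$.
\end{lemma}
\noindent{\em Proof:}
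Suppose that $\tF_e$ occurs at level $k$, with $e\ge1$. It descends from a band of type $\tR_{e+t}$ at level $k+t$, for some $t\ge1$. Then $e+t\le(k+t)/2$, whence $e+1\le(k+1)/2$. So every $(k+e+2)$-band of type $\tO$ contains an unflagged $(k+1)$-band of type $\tR_{e+1}$, with neighbours of type $\tF_{e-1}$ on both sides. At level $k$ this produces:
\begin{enumerate}[(a)]
\item a flagged $\tF_e$, and two adjacent unflagged $\tF_e$ (digits $1$, $3$ and $4$);
\item the unflagged pairs $(\tF_{e'},\tF_e)$ and $(\tF_e,\tF_{e'})$, where $e'=\max(e-2,0)$ (at the two ends).
\end{enumerate}
Statement (a) holds for $e=0$ too, using an unflagged $(k+1)$-band of type $\tO$. Bands of type $\tR_e$ with $e\ge1$ are never flagged. We conclude that any label of depth $e$ occurring at level $k$ occurs in every $(k+e+2)$-band of type $\tO$.

Now take the given pair. If the two bands have the same parent, the parent has depth at most $a+1$. We apply the last conclusion to it, at level $k+1$.

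Otherwise both bands are unflagged. They are the extreme descendants of two adjacent siblings at a higher level, and the depth falls along extreme descendants. By the substitution rules, the pair is either $(\tF_a,\tF_a)$, or one of the pairs in (b) with $e'=a$. In both cases it occurs in every $(k+a+4)$-band of type $\tO$.
\qed

\begin{lemma}\label{lem-lower}
A square pattern of $x$ of side $5^k$ occurs with density at least $c\,5^{-2k}$ in every $K$-tile, if $K$ is large enough. The constant $c$ is absolute.
\end{lemma}
\noindent{\em Proof:}
The pattern lies in a $2\times2$ block of $k$-tiles. Let $a$ be the smaller depth of the two bands involved.

Suppose $a\ge1$. Then the two bands contain no starred $k$-tile, so their labels determine their contents. They are horizontally $5^{k-a}$-periodic. By Lemmas~\ref{lem-stat} and~\ref{lem-pairs}, this pair of bands occurs with vertical density at least $\frac12\,5^{-(k+a+4)}$. Along each such pair the pattern occurs with horizontal density at least $5^{-(k-a)}$, up to a boundary term. The product is $\frac12\,5^{-2k-4}$.

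Suppose $a=0$. By Lemma~\ref{lem-stat}, it suffices to find the block in every $(k+4)$-tile of type $\tO$. If the block has no star, use Lemma~\ref{lem-pairs} and the columns of digits $3$ and $4$. If it has a star, it lies inside the parent of the starred tile, which is an unstarred $(k+1)$-tile of type $\tO$. Such a tile occurs, with either flag, in every $(k+3)$-tile of type $\tO$.
\qed\medskip

\noindent{\em Proof of Theorem~\ref{thm-ex}:}
Let $\Xi\subset(\{0,1\}^2)^{\Z^2}$ consist of the configurations all of whose patterns occur in $x$. By Lemma~\ref{lem-lower}, every pattern of $x$ occurs in every large square of $x$. So $\Xi$ is minimal.

Large squares are filled by $K$-tiles up to a boundary term. Lemmas~\ref{lem-upper} and~\ref{lem-lower} therefore give $\mu(p)\asymp n^{-2}$ for every invariant measure $\mu$ and every $n$-patch $p$. Any two ergodic measures are then equivalent, and hence equal.

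A period $(t_1,t_2)$ of one configuration is a period of all. Apply \eqref{eq-recog} to the first layer, and then to marked rows of bands of type $\tO$. This gives $t_2=0$, and then $t_1=0$.

Finally, there are $k$-bands of depth $a=\lfloor k/2\rfloor$, and they are horizontally $5^{k-a}$-periodic. By \eqref{eq-recog}, some row segment of $x$ of length $2\cdot5^{k-a+2}$ does not have this period. It cannot occur in such a band. So $R(n)\ge c\,5^k$ for some $n\asymp5^{k/2}$, for all large $k$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with the construction of Julien--Putnam}

Let $\Xi$ be a minimal aperiodic $\Z$-subshift. Julien and Putnam \cite{JP16} work on the smaller Hilbert space $L^2(\Xi,\mu)$. We describe their triple in our notation. Let $I_m$ be the windows of $m$ integers given by $I_{2n}=(-n,n]$ and $I_{2n+1}=[-n,n]$. In this section $Q_m$ is the conditional expectation given the letters in $I_m$. Put
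\[
D_0=\sum_{m\ge0}(1-Q_m),\qquad(ag)(\xi)=\sum_ka_\xi(0,k)\,g(\xi-k),\qquad L_0(a)=\|[D_0,a]\|.
\]
This representation of $A=C(\Xi)\rtimes\Z$ is faithful, since $A$ is simple. The shift $u$ and its inverse map the range of $Q_m$ into that of $Q_{m+2}$. So $L_0(u)\le2$, as in Proposition~\ref{prop-triple}. Lemma~\ref{lem-sep} holds for $Q_m$ and $L_0$, with the same proof.

Julien and Putnam studied the spectral distance on the commutative algebra. They found it unbounded for some subshifts, and showed that it induces the weak-$*$ topology for linearly repetitive subshifts and for almost all Sturmian ones. They conjectured that their results extend to the crossed product. Unboundedness extends trivially. For the positive results, the difficulty is that $D_0$ contains no position operator. We recover one from the right special words. As before, the spectral distance is a supremum over local operators.

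\begin{lemma}\label{lem-position}
If $\Xi$ has zero entropy, then $\|\partial a\|\le\frac12L_0(a)$ for all $a\in\Aa$.
\end{lemma}
\noindent{\em Proof:}
By aperiodicity there is a left-infinite word all of whose suffixes $p_m$, of length $m$, are right special. We claim that for every $K$ there are arbitrarily large $m$ such that none of $p_m,\dots,p_{m+K-1}$ is left special.

Suppose not. By minimality, every word of length $r+K$ then has a left special factor of length $r$ starting at one of its first $K$ positions. The number $\ell(r)$ of words of length $r$ therefore satisfies $\ell(r)\le C(\ell(r+1)-\ell(r))$. So it grows exponentially, contrary to the hypothesis.

Let $a\in\Aa_n$. Take $K$ large, and take $m\ge K+4n$ as in the claim. Then $p=p_m$ has a unique left extension by $K$ letters. Let $z$ be a letter which follows $p$ with conditional probability $\pi\in(0,1)$. Define
\[
h_y(\xi)=1\{\xi\text{ reads }p\text{ on }[y-m,y)\}\,\big(1\{\xi(y)=z\}-\pi\big).
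\]
Let $Y$ be the interval of $y$ with $m\le2y-1\le m+K$. For $y\in Y$, the first factor is the indicator function of a single cylinder on $I_{2y-1}$, and $h_y$ has mean zero on that cylinder. Also $h_y$ depends only on the letters in $I_{2y}$. Hence $D_0h_y=2y\,h_y$. In particular these vectors are orthogonal, and they have equal norms.

Choose $\eta\in\Xi$ which reads $p$ on $[-m,0)$. On the support of $h_y$, $y\in Y$, the letters in $(-n,n)$ are prescribed by $p$. Moreover $h_y(\xi-k)=h_{y+k}(\xi)$. So, for $y\in Y$ at distance at least $n$ from the ends of $Y$,
\[
ah_y=\sum_{y'\in Y}a_\eta(-y',-y)\,h_{y'} .
\]
On these vectors $[D_0,a]$ has the matrix $2(\partial a)_\eta(-y',-y)$. Thus the compression of $2(\partial a)_\eta$ to an interval of length about $K/2-2n$ has norm at most $L_0(a)$. By minimality, every word occurs in that interval once $K$ is large. The lemma follows.
\qed\medskip

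Let $\sigma(r)$ be the smaller of $r$ and the least distance between two occurrences of a same word of length $r$. Let $\Delta(r)$ be the maximum of $\mu(p)/\mu(q)$, where $q$ is a word on $I_{4r}$ and $p$ is its restriction to $I_r$.

\begin{thm}\label{thm-JP}
Suppose that $\Xi$ has zero entropy and that $\sum_j\Delta(2^j)^{1/2}/\sigma(2^j)<\infty$. Then the spectral distance of $D_0$ induces the weak-$*$ topology on the state space of $C(\Xi)\rtimes\Z$.
\end{thm}
\noindent{\em Proof:}
Let $a\in\Aa$, and let $f(\xi)=a_\xi(0,0)$ be its diagonal. Let $p$ be a word on $I_r$, and write $1_p$ for the indicator function of its cylinder. Since $S_{\sigma(r)}a$ has range less than $\sigma(r)$, we have $1_p(S_{\sigma(r)}a)1_p=f1_p$. By Lemmas~\ref{lem-smooth} and~\ref{lem-position},
\[
\|1_pa1_p-f1_p\|\le CL_0(a)/\sigma(r).
\]
By Lemma~\ref{lem-sep}, the vector $(1-Q_{2r})a1_p$ has norm at most $\mu(p)^{1/2}L_0(a)/r$. As $1_p$ commutes with $Q_{2r}$, we obtain
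\[
\|1_p(f-Q_{2r}f)\|_{L^2}\le C\mu(p)^{1/2}L_0(a)/\sigma(r).
\]
Averaging over cylinders on $I_{4r}$ gives
\[
\|Q_{4r}f-Q_{2r}f\|_\infty\le C\Delta(r)^{1/2}L_0(a)/\sigma(r).
\]
By hypothesis there are therefore numbers $\epsilon_j\to0$, independent of $a$, such that
\begin{equation}\label{eq-diag}
\|f-Q_{2^j}f\|_\infty\le\epsilon_jL_0(a)\qquad(j\ge1).
\end{equation}

Now assume $L_0(a)\le1$ and $\tau(a)=0$. Since $S_1a=f$, we have $\|a-f\|\le C$. Together with $\|(1-Q_0)a1\|_{L^2}\le1$ and $\int f\,d\mu=0$, this gives $\|f\|_{L^2}\le C$. By \eqref{eq-diag} with $j=1$ we get $\|f\|_\infty\le C$, and so $\|a\|\le C$.

Consequently $L_0(au^{-k})\le1+C|k|$. Apply \eqref{eq-diag} to $au^{-k}$. It shows that, for each $k$, the $k$-th Fourier coefficients of all such $a$ form a totally bounded subset of $C(\Xi)$. So the $S_na$ form a totally bounded set for each $n$. Since $\|a-S_na\|\le C/n$, Rieffel's criterion holds.
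\qed

\begin{cor}\label{cor-JP}
The conclusion of Theorem~\ref{thm-JP} holds for every aperiodic linearly repetitive subshift. It holds for every Sturmian subshift whose slope $\theta$ has partial quotients with $\log a_k=o(k)$, and hence for almost every slope.
\end{cor}
\noindent{\em Proof:}
These subshifts have linear complexity, and so zero entropy. In the linearly repetitive case, Lemma~\ref{lem-doubling} and its proof show that $\Delta$ is bounded and that $\sigma(r)\ge cr$.

In the Sturmian case, let $q_k$ be the denominators of the convergents of $\theta$. The cylinders of length $r$ correspond to the arcs cut out of $\R/\Z$ by $r+1$ consecutive multiples of $\theta$. Recall that $q_{k+4}\ge4q_k$, and that $\dist(t\theta,\Z)>1/(2q_k)$ for $0<t<q_k$.

Let $q_k\le r<q_{k+1}$. The arcs for length $r$ have size at most $2/q_k$, and those for length $4r$ have size at least $1/(2q_{k+5})$. Hence
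\[
\Delta(r)\le4q_{k+5}/q_k=e^{o(k)},\qquad\sigma(r)\ge q_{k-4}.
\]
There are $o(k)$ powers of $2$ between $q_k$ and $q_{k+1}$, and $q_k$ grows at least exponentially. So the series in Theorem~\ref{thm-JP} converges. Finally, almost every $\theta$ satisfies $a_k\le k^2$ for all large $k$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
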